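\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ein}{\mathcal{E}_{\mathrm{in}}}
\newcommand{\Eout}{\mathcal{E}_{\mathrm{out}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp $L^p$ Ahlfors--Beurling inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_\Omega$ be the logarithmic or Newtonian potential of a set $\Omega\subset\R^N$ of finite measure. Wang and Zhang found the sharp bound for $\int_\Omega|\nabla u_\Omega|^2$ and asked about other exponents. In the plane we show that the distribution function of $|\nabla u_\Omega|$ on $\Omega$ is dominated by that of a disc, which gives the sharp bound for every $p>0$. For $N\geq3$ we extend their scale-free inequality to $2\leq p\leq4$. We also show that the ball maximizes $\int_\Omega|\nabla u_\Omega|^p$ at fixed volume exactly when $0<p\leq p_N$, where $4<p_N\leq87$. Finally, the comparison of distribution functions holds in every dimension once a suitable harmonic function is added to the potential. This proves the conjecture of Gardiner, Ghergu and Sj\"odin on Bergman $p$-analytic content.
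\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a measurable set $\Omega\subset\C$ of finite positive area, consider the Cauchy transform
\[
 \Cc_\Omega(\zeta)=\frac1\pi\int_\Omega\frac{\mathrm{d}A(z)}{\zeta-z}.
\]
Ahlfors and Beurling \cite{AB} proved that $|\Cc_\Omega|\leq\sqrt{|\Omega|/\pi}$. Fleeman and Khavinson \cite{FK} conjectured that the disc is also extremal for the norm of $\Cc_\Omega$ in $L^2(\Omega)$. Wang and Zhang \cite{WZ} recently proved this, together with a version in all dimensions.

To state their result, let $N\geq2$ and let $\Omega\subset\R^N$ be measurable with $0<|\Omega|<\infty$; this is our standing assumption. Write $B_r$ for the ball of radius $r$ about the origin, $\Omega^*=B_{r_\Omega}$ for the one of volume $|\Omega|$, and $\omega_{N-1}=N|B_1|$. The field and the interaction integral of $\Omega$ are
\[
 \nabla u_\Omega(x)=\frac1{\omega_{N-1}}\int_\Omega\frac{x-y}{|x-y|^N}\rd y,
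 \qquad I(\Omega)=\iint_{\Omega\times\Omega}\frac{\mathrm{d}x\rd y}{|x-y|^{N-2}}.
\]
Thus $\Delta u_\Omega=\chi_\Omega$, and $|\Cc_\Omega|=2|\nabla u_\Omega|$ in the plane. Theorem~1.1 of \cite{WZ} reads
\begin{equation}\label{eq:WZ}
 \int_\Omega|\nabla u_\Omega|^2\rd x\leq\frac{I(\Omega)}{2N\omega_{N-1}}.
\end{equation}
It implies the case $p=2$ of the inequality
\begin{equation}\label{eq:Lp}
 \int_\Omega|\nabla u_\Omega|^p\rd x\leq\int_{\Omega^*}|\nabla u_{\Omega^*}|^p\rd x
 =\frac{\omega_{N-1}\,r_\Omega^{N+p}}{N^p(N+p)}.
\end{equation}
At $p=\infty$, Martin \cite{Ma} found the least constant $c_N$ in
\begin{equation}\label{eq:Martin}
 |\nabla u_\Omega|\leq c_Nr_\Omega/N .
\end{equation}
One has $c_2=1$, $c_3=3\cdot5^{-2/3}<1.026$, and $c_N>1$ for all $N\geq3$; see \cite[Theorem~4.1]{WZ}. So \eqref{eq:Lp} fails for large $p$ when $N\geq3$, and \cite[Remark~4.3]{WZ} asks for which $p$ it holds. H\"older's inequality does not settle even $p<2$, since the field of a ball does not have constant modulus.

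In this paper we answer the question completely in the plane, and we show that in higher dimensions there is a single critical exponent, bounded independently of $N$.

\begin{theorem}\label{thm:dist}
For every $N\geq2$ and $t>0$,
\[
 \big|\{x\in\Omega:|\nabla u_\Omega|>t\}\big|\leq\big|\{x\in\Omega^*:c_N|\nabla u_{\Omega^*}|>t\}\big|.
\]
In particular, if $N=2$, then $\big|\{\zeta\in\Omega:|\Cc_\Omega(\zeta)|>t\}\big|\leq(|\Omega|-\pi t^2)_+$, and
\begin{equation}\label{eq:plane}
 \int_\Omega|\Cc_\Omega|^p\rd A\leq\frac{2\pi}{p+2}\Big(\frac{|\Omega|}{\pi}\Big)^{1+p/2}\qquad(0<p<\infty).
\end{equation}
Equality holds in \eqref{eq:plane} exactly when $\Omega$ agrees a.e.\ with a disc.
\end{theorem}

For $N\geq3$, inequality \eqref{eq:WZ} says that the ball is extremal among sets with given $I(\Omega)$, which is stronger than the fixed-volume statement. This stronger form persists up to $p=4$.

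\begin{theorem}\label{thm:main}
Let $N\geq3$ and $2\leq p\leq4$. Then
\begin{equation}\label{eq:main}
 \int_\Omega|\nabla u_\Omega|^p\rd x\leq\frac{\omega_{N-1}}{N^p(N+p)}
 \left(\frac{N(N+2)}{2\omega_{N-1}^2}\,I(\Omega)\right)^{\frac{N+p}{N+2}},
\end{equation}
and equality holds exactly when $\Omega$ agrees a.e.\ with a ball.
\end{theorem}

The case $p=2$ is \eqref{eq:WZ}. For $p<2$ no constant works in \eqref{eq:main}: for $n$ unit balls far apart, both the left side and $I(\Omega)$ are of order $n$.

The proof requires a converse to \eqref{eq:WZ}. Let $\Ein(\Omega)$, $\Eout(\Omega)$ and $\E(\Omega)$ be the integrals of $|\nabla u_\Omega|^2$ over $\Omega$, its complement, and $\R^N$.

\begin{theorem}\label{thm:energy}
Let $N\geq3$ and $e=\E(\Omega)/\E(\Omega^*)$. Then
\[
 e^{\frac{2(N-1)}{N-2}}\leq\frac{\Ein(\Omega)}{\Ein(\Omega^*)}\leq e\leq1,
 \qquad \frac{\Eout(\Omega)}{\Eout(\Omega^*)}\leq e^{\frac2{N+2}} .
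\]
\end{theorem}

The two middle inequalities are \eqref{eq:WZ} and the Riesz--Sobolev inequality. The last one shows that the ball maximizes the exterior energy as well as the interior one.

\begin{theorem}\label{thm:critical}
Let $N\geq3$. There is a number $p_N$ such that \eqref{eq:Lp} holds for every $\Omega$ if and only if $0<p\leq p_N$. For $p<p_N$, equality holds only for sets that agree a.e.\ with a ball. Moreover,
\begin{enumerate}[(i)]
\item $\displaystyle 4<p_N\leq17+\frac{34}{N-2}+\frac{28}{(N-2)^2}+\frac{8}{(N-2)^3}\leq87$;
\item $\displaystyle\limsup_{N\to\infty}p_N\leq8+4\sqrt2$;
\item $6\leq p_3<87$.
\end{enumerate}
\end{theorem}

We do not determine $p_N$. The natural candidate is the exponent at which the second variation at the ball changes sign. For $N=3$ that exponent is $87$, so (iii) disproves this guess.

The failure for large $p$ disappears if the potential may be changed by a harmonic function. The planar theorem then holds in every dimension with no loss in the constant.

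\begin{theorem}\label{thm:corr}
Let $N\geq2$ and let $\Omega\subset\R^N$ be open with $0<|\Omega|<\infty$. There is $w\in C^\infty(\Omega)$ such that $\Delta w=N$ and
\begin{equation}\label{eq:corr}
 \big|\{x\in\Omega:|\nabla w(x)|>t\}\big|\leq\big|\{x\in\Omega^*:|x|>t\}\big|\qquad(t>0).
\end{equation}
\end{theorem}

For a bounded open set, the Bergman $p$-analytic content $\lambda_{A_p}(\Omega)$ is the distance in $L^p(\Omega;\R^N)$ from the field $x$ to the fields that are free of divergence and curl. Gardiner, Ghergu and Sj\"odin proved that the ball maximizes it at fixed volume for $1\leq p\leq2$ \cite{GGS20}, having treated the analogous problem for $p=\infty$ in \cite{GGS18}. They conjectured in \cite{GGS20} that this holds for all $1\leq p<\infty$.

\begin{corollary}\label{cor:GGS}
For every $N\geq2$, every $1\leq p<\infty$ and every nonempty bounded open $\Omega\subset\R^N$,
\[
 \lambda_{A_p}(\Omega)^p\leq\frac{N}{N+p}\,|B_1|\,r_\Omega^{N+p}.
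\]
Among smoothly bounded domains, equality holds exactly for balls.
\end{corollary}

Our proofs do not rely on the integral geometry of \cite{WZ}. For Theorem~\ref{thm:dist} we evaluate the field at a minimum of the potential generated by a superlevel set. For Theorems~\ref{thm:main}--\ref{thm:critical} we cut $\Omega$ into nested shells, each exerting no force on the matter inside it. This decomposition is a weak form of the contraction of a Hele-Shaw bubble \cite{EE}. We construct it by the constrained energy problem of \cite{Ra,DS}, and the idea of writing a measure as an integral of equilibrium measures appears in \cite{BR}. On each shell we combine a pointwise inequality of Tkachev \cite{Tk05,Tk18}, Picone's identity, and a theorem of Stein and Weiss \cite{SW}.

The use of the Brenier map in Theorem~\ref{thm:corr} comes from \cite{GGS18}. Here it serves as a test function for an eigenvalue problem with a gradient constraint, of a type studied by Hynd \cite{Hy}. The equality case of Corollary~\ref{cor:GGS} follows Cabr\'e's isoperimetric argument \cite{Ca}. Apart from the cases noted above, the results appear to be new.

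Theorems~\ref{thm:dist}--\ref{thm:energy} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:critical} in Section~\ref{sec:critical}. Section~\ref{sec:corr} contains Theorem~\ref{thm:corr} and its corollary. Section~\ref{sec:dens} records the versions for densities and an application.

\section{Proof of Theorems~\ref{thm:dist}, \ref{thm:main} and~\ref{thm:energy}}\label{sec:proof}

\subsection{Preliminaries}

Put $\mathrm{d}m=\mathrm{d}x/|B_1|$. A \emph{density} is a measurable function $f:\R^N\to[0,1]$ of finite mass $M=\int f\rd m$. Define
\begin{gather*}
 F_f(x)=\int\frac{x-y}{|x-y|^N}f(y)\rd m(y),\qquad P_f(x)=\int\frac{f(y)}{|x-y|^{N-2}}\rd m(y),\\
 J_p(f)=\int f|F_f|^p\rd m,\qquad H(f)=\int fP_f\rd m .
\end{gather*}
If $f=\chi_\Omega$, then $F_f=N\nabla u_\Omega$, $M=r_\Omega^N$ and $H(f)=I(\Omega)/|B_1|^2$. For $f=\chi_{B_r}$, Newton's theorem gives $F_f(x)=x$ on $\overline{B_r}$, $P_f=r^2$ on $\partial B_r$, and
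\[
 J_p(f)=\frac{N}{N+p}\,r^{N+p},\qquad H(f)=\frac{2N}{N+2}\,r^{N+2}.
\]
For a general density, define $\varrho(f)\geq0$ by $H(f)=\frac{2N}{N+2}\varrho(f)^{N+2}$. Then \eqref{eq:main} takes the form
\begin{equation}\label{eq:main2}
 J_p(f)\leq\frac{N}{N+p}\,\varrho(f)^{N+p}.
\end{equation}

We use the following standard facts; see \cite[Lemma~2.1]{WZ} and \cite{GT,LL}. The bathtub principle gives
\begin{equation}\label{eq:bath}
 |F_f|\leq NM^{1/N},\qquad P_f\leq\tfrac N2M^{2/N}.
\end{equation}
It also extends \eqref{eq:Martin} to densities, in the form $|F_f|\leq c_NM^{1/N}$. By \eqref{eq:bath} and truncation, $F_f$ is continuous and tends to zero at infinity. For $N\geq3$ the same is true of $P_f$, which lies in $C^1\cap W^{2,2}_{\rm loc}$ and satisfies
\[
 \nabla P_f=-(N-2)F_f,\qquad-\Delta P_f=N(N-2)f,\qquad\int|F_f|^2\rd m=\frac N{N-2}H(f).
\]
For $N\geq3$ we measure the exterior energy by
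\[
 X(f)=\frac{N-2}{N}\int(1-f)|F_f|^2\rd m=H(f)-\frac{N-2}{N}J_2(f).
\]

The next inequality is the Ahlfors--Beurling inequality if $N=2$. In general it is a limiting case of a result of Tkachev; see \cite[Theorem~1.1]{Tk18}. We include a proof because we need the equality case.

\begin{lemma}\label{lem:point}
Every density satisfies $|F_f|^2\leq P_f$ on $\R^N$. If $M>0$ and equality holds at some point, then $f$ agrees a.e.\ with the characteristic function of a ball.
\end{lemma}

\begin{proof}
Fix $x$ and put $a=F_f(x)$. Then
\[
 2|a|^2-P_f(x)=\int\frac{2\langle a,x-y\rangle-|x-y|^2}{|x-y|^N}\,f(y)\rd m(y).
\]
The kernel is positive in the ball $B$ of centre $x-a$ and radius $|a|$, and negative outside $\overline B$. So the integral is largest exactly when $f=\chi_B$ a.e. By Newton's theorem that largest value is $2|a|^2-|a|^2$.
\end{proof}

We shall also use that the union of an increasing sequence of balls of bounded volume is a ball.

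\subsection{The distribution inequality}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
We show that every density satisfies
\begin{equation}\label{eq:dist}
 \int_{\{|F_f|>t\}}f\rd m\leq\big(M-(t/c_N)^N\big)_+\qquad(t>0).
\end{equation}
Let $g=f\chi_{\{|F_f|>t\}}$, and let $M'$ be its mass. We may assume $M'>0$. The set $S=\{|F_f|\geq t\}$ is compact, and $g$ vanishes outside it. Let $U$ be the logarithmic or Newtonian potential of $g$, normalized by $\nabla U=F_g$. If $N=2$, then $U\to+\infty$ at infinity. If $N\geq3$, then $U$ is negative and tends to zero. In both cases the minimum points of $U$ form a nonempty compact set.

This set meets $S$. Otherwise $U$ would be harmonic near each minimum point, and the set would be open by the strong minimum principle. Choose a minimum point $x_0\in S$. Since $F_g(x_0)=0$,
\begin{equation}\label{eq:key}
 t\leq|F_f(x_0)|=|F_{f-g}(x_0)|\leq c_N(M-M')^{1/N}.
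\end{equation}
This proves \eqref{eq:dist}, and the first assertion is the case $f=\chi_\Omega$.

For $N=2$, multiplying \eqref{eq:dist} by $pt^{p-1}$ and integrating gives \eqref{eq:plane}. Discs give equality. Conversely, equality in \eqref{eq:plane} forces equality in \eqref{eq:dist}, hence in \eqref{eq:key}, for a.e.\ $t<\sqrt M$. By Lemma~\ref{lem:point}, $f\chi_{\{|F_f|\leq t\}}$ is then the characteristic function of a disc of radius $t$. Let $t\uparrow\sqrt M$.
\end{proof}

\subsection{Decomposition into shells}

In the rest of this section $N\geq3$.

\begin{lemma}\label{lem:shells}
Let $f$ be a density of mass $M>0$. There are compact sets $K_s$, $0<s<M$, increasing with $s$, such that $f_s=f\chi_{K_s}$ has mass $s$ and the following holds, with $f_M=f$. Whenever $0<s<s'\leq M$, the potential $P_{f_{s'}-f_s}$ attains its maximum at every point of $K_s$. In particular, $F_{f_s}=F_f$ on $K_s$.
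\end{lemma}

\begin{proof}
For $c>0$, minimize $H(g)-2c\int g\rd m$ over all $g$ with $0\leq g\leq f$. This class is weak$^*$ compact in $L^\infty$. Along a weak$^*$ convergent sequence the potentials converge boundedly and pointwise, so the functional converges, because $f\in L^1$. Hence a minimizer $g_c$ exists. The first variation gives
\[
 g_c=0\ \text{ a.e.\ on }\{P_{g_c}>c\},\qquad g_c=f\ \text{ a.e.\ on }\{P_{g_c}<c\}.
\]
Thus $P_{g_c}$ is harmonic in the bounded open set $\{P_{g_c}>c\}$, and this set is empty by the maximum principle. The set $L_c=\{P_{g_c}=c\}$ is compact. The Laplacian of a $W^{2,2}_{\rm loc}$ function vanishes a.e.\ on each of its level sets, so $g_c=f\chi_{\R^N\setminus L_c}$.

Let $c<c'$ and $v=P_{g_{c'}}-P_{g_c}$. On the bounded open set $\{v>c'-c\}$ we have $P_{g_c}<c$, hence $g_c=f\geq g_{c'}$. So $v$ is subharmonic there, and this set too is empty. It follows that
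\begin{equation}\label{eq:nest}
 v\leq c'-c\ \text{ on }\R^N,\qquad L_{c'}\subset L_c,\qquad v=c'-c\ \text{ on }L_{c'}.
\end{equation}
Here $v$ is the potential of $f\chi_{L_c\setminus L_{c'}}$. Evaluating it at a point of $L_c$ gives
\[
 \int_{L_c\setminus L_{c'}}f\rd m\leq(c'-c)(\diam L_c)^{N-2}.
\]
Therefore $\int_{L_c}f\rd m$ is a continuous nonincreasing function of $c>0$. It vanishes for $c>\max P_f$. It tends to $M$ as $c\downarrow0$, since $g_c$ then decreases to a function with zero potential.

For each $s$, choose $c$ with $\int_{L_c}f\rd m=s$ and put $K_s=L_c$. The assertion about maxima follows from \eqref{eq:nest} if $s'<M$, and from the definition of $L_c$ if $s'=M$. The last assertion holds because the gradient vanishes at a maximum.
\end{proof}

Set $\beta=\frac{N-2}{N-1}$. Stein and Weiss \cite{SW} proved that $|\nabla u|^\beta$ is subharmonic whenever $u$ is harmonic in an open subset of $\R^N$.

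\begin{lemma}\label{lem:three}
Let $f$ be a density of mass $s>0$ that vanishes outside a compact set $K$. Let $g\geq0$ be bounded and compactly supported, with $\int g\rd m=1$. Suppose that $P_g\leq h$ on $\R^N$ and $P_g=h$ on $K$. Then
\[
 \int gP_f\rd m=sh,\qquad\int gP_f^2\rd m\leq hX(f),\qquad\int g|F_f|^\beta\rd m\geq s^\beta h.
\]
\end{lemma}

\begin{proof}
Write $P=P_f$ and $V=P_g$, so that $0<V\leq h$. The first assertion is the identity $\int gP\rd m=\int fV\rd m$.

The function $P^2/V$ is $C^1$ and $O(|x|^{2-N})$ at infinity. Integration by parts gives Picone's identity
\[
 N(N-2)\int g\,\frac{P^2}{V}\rd m=\int\Big\langle\nabla V,\nabla\frac{P^2}V\Big\rangle\rd m
 =\int\Big(|\nabla P|^2-\Big|\nabla P-\frac PV\nabla V\Big|^2\Big)\rd m .
\]
The integrand vanishes on $K$, where $\nabla V=0$. So the right side is at most
\[
 (N-2)^2\int_{\R^N\setminus K}|F_f|^2\rd m\leq N(N-2)X(f).
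\]
Since $V\leq h$, the second assertion follows.

For the third, let $\phi=|F_f|^\beta$. This function is continuous, subharmonic outside $K$, and equal to $s^\beta|x|^{2-N}(1+o(1))$ at infinity. The function $W=h-V$ is nonnegative, vanishes on $K$, and satisfies $\Delta W=N(N-2)g$. For $0<\eta<h/2$, let $W_\eta$ be a radial mollification of $(W-\eta)_+$, at a scale less than $\eta$ and so small that $W_\eta$ vanishes near $K$. Then $W_\eta$ is nonnegative and subharmonic, and it equals $W-\eta$ outside a ball independent of $\eta$.

Take $0\leq\zeta\in C_c^\infty(\R^N)$ equal to $1$ on $B_1$, and put $\zeta_R=\zeta(\cdot/R)$. For large $R$,
\[
 0\leq\int\phi\,\Delta(\zeta_RW_\eta)\rd m
 =\int\phi\,\Delta W_\eta\rd m+\int\phi\,\big(2\langle\nabla\zeta_R,\nabla W\rangle+(W-\eta)\Delta\zeta_R\big)\rd m .
\]
The gradient term contributes $O(R^{2-N})$. Since $\int|x|^{2-N}\Delta\zeta\rd m=-N(N-2)$, letting $R\to\infty$ gives
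\[
 \int\phi\,\Delta W_\eta\rd m\geq N(N-2)(h-\eta)s^\beta .
\]
As $\eta\to0$, the positive measures $\Delta W_\eta$ are supported in a fixed ball and converge weakly to $\Delta W$. This completes the proof.
\end{proof}

We now let the shells become thin. Write $P_s=P_{f_s}$, $F_s=F_{f_s}$ and $f_0=0$.

\begin{proposition}\label{prop:thin}
In the setting of Lemma~\ref{lem:shells}, for each $s\in(0,M)$ there is a compactly supported probability measure $\mu_s$ such that, with $a(s)=\int P_s\rd\mu_s$,
\begin{equation}\label{eq:moments}
 \int P_s^2\rd\mu_s\leq a(s)\frac{X(f_s)}{s},\qquad\int|F_s|^\beta\rd\mu_s\geq s^{\beta-1}a(s).
\end{equation}
For every $p>0$, the functions $J_p(f_s)$ and $H(f_s)$ are Lipschitz on $[0,M]$, and for a.e.\ $s$
\begin{equation}\label{eq:deriv}
 \frac{\mathrm d}{\mathrm ds}J_p(f_s)=\int|F_s|^p\rd\mu_s,\qquad\frac{\mathrm d}{\mathrm ds}H(f_s)=2a(s).
\end{equation}
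\end{proposition}

\begin{proof}
For small $\eps>0$, the probability measures $\eps^{-1}(f_{s+\eps}-f_s)\rd m$ are supported in a fixed compact set. Let $\mu_s$ be a weak limit along a sequence $\eps\downarrow0$. Apply Lemma~\ref{lem:three} to $f_s$ and $g=\eps^{-1}(f_{s+\eps}-f_s)$, eliminate $h$ by its first assertion, and pass to the limit. This gives \eqref{eq:moments}.

By Lemma~\ref{lem:shells} and the symmetry of the kernel,
\begin{align*}
 J_p(f_{s+\eps})-J_p(f_s)&=\int|F_{s+\eps}|^p(f_{s+\eps}-f_s)\rd m,\\
 H(f_{s+\eps})-H(f_s)&=\int(P_{s+\eps}+P_s)(f_{s+\eps}-f_s)\rd m .
\end{align*}
By \eqref{eq:bath}, both expressions are $O(\eps)$, and $F_{s+\eps}\to F_s$, $P_{s+\eps}\to P_s$ uniformly. Hence \eqref{eq:deriv} holds at each point of differentiability.
\end{proof}

No measurability of $s\mapsto\mu_s$ is needed, since we shall only integrate inequalities between derivatives of Lipschitz functions.

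\subsection{The inequalities and the equality case}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Let $f$ be a density of mass $M>0$. Put $b(s)=a(s)/s^{2/N}$ and $\gamma=2/\beta=\frac{2(N-1)}{N-2}$. Note that $\beta-1+\frac2N=\frac\beta N$. By \eqref{eq:moments}, Jensen's inequality and Lemma~\ref{lem:point},
\begin{equation}\label{eq:sandwich}
 s^{2/N}b(s)^\gamma=\big(s^{\beta-1}a(s)\big)^{2/\beta}\leq\int|F_s|^2\rd\mu_s\leq s^{2/N}b(s).
\end{equation}
In particular $b\leq1$. By \eqref{eq:deriv}, the ratio
\[
 e=\frac{H(f)}{\frac{2N}{N+2}M^{1+2/N}}=\Big(\frac{\varrho(f)}{M^{1/N}}\Big)^{N+2}
\]
is the mean of $b$ on $(0,M)$ with respect to the weight $s^{2/N}\rd s$. Integrating \eqref{eq:sandwich} and applying Jensen's inequality again, we obtain
\begin{equation}\label{eq:two}
 e^\gamma\leq\frac{J_2(f)}{\frac{N}{N+2}M^{1+2/N}}\leq e\leq1 .
\end{equation}
The weighted arithmetic--geometric mean inequality gives
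\[
 \frac{N+2}{2N}\,e^{\frac2{N+2}}+\frac{N-2}{2N}\,e^\gamma\geq e^{\frac1N+\frac{N-1}N}=e.
\]
Together with the lower bound in \eqref{eq:two}, this yields
\begin{equation}\label{eq:ext}
 X(f)\leq M^{1+2/N}\,\frac{2Ne-(N-2)e^\gamma}{N+2}\leq M^{1+2/N}e^{\frac2{N+2}}=M\varrho(f)^2 .
\end{equation}
For a ball, $X=M^{1+2/N}$. The theorem is therefore \eqref{eq:two} and \eqref{eq:ext} with $f=\chi_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\varrho_s=\varrho(f_s)$. Applying \eqref{eq:ext} to $f_s$ and using \eqref{eq:moments}, we get
\begin{equation}\label{eq:second}
 \int P_s^2\rd\mu_s\leq\varrho_s^2\int P_s\rd\mu_s .
\end{equation}
For $2\leq p\leq4$, Lemma~\ref{lem:point} and H\"older's inequality now give
\begin{equation}\label{eq:chain}
 \int|F_s|^p\rd\mu_s\leq\int P_s^{p/2}\rd\mu_s
 \leq\Big(\int P_s\rd\mu_s\Big)^{2-\frac p2}\Big(\int P_s^2\rd\mu_s\Big)^{\frac p2-1}\leq a(s)\varrho_s^{p-2}.
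\end{equation}
The function $\frac N{N+p}\varrho_s^{N+p}$ is a multiple of $H(f_s)^{(N+p)/(N+2)}$, so it is Lipschitz. By \eqref{eq:deriv}, its derivative is $a(s)\varrho_s^{p-2}$ a.e. Integrating \eqref{eq:chain} proves \eqref{eq:main2}.

Balls give equality. Conversely, equality in \eqref{eq:main2} forces equality throughout \eqref{eq:chain} for a.e.\ $s$. For such $s$ we have $|F_s|^2=P_s$ at some point, so $f_s$ is the characteristic function of a ball by Lemma~\ref{lem:point}. Let $s\uparrow M$.
\end{proof}

\section{The critical exponent}\label{sec:critical}

This section proves Theorem~\ref{thm:critical}. Let $N\geq3$, and call $p>0$ \emph{admissible} if \eqref{eq:Lp} holds for every $\Omega$. Equivalently, $J_p(f)\leq\frac N{N+p}M^{1+p/N}$ for all characteristic functions $f$. The admissible exponents form a closed subset of $(0,\infty)$, by dominated convergence.

\subsection{Monotonicity in the exponent}

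\begin{proposition}\label{prop:mono}
If $q$ is admissible and $0<p<q$, then $p$ is admissible, and only balls give equality for $p$.
\end{proposition}

\begin{proof}
Let $f=\chi_\Omega$. Each $f_s$ is a characteristic function, so
\[
 D(s)=J_q(f_s)-\frac N{N+q}s^{1+q/N}\leq0.
\]
Also $D'(s)=O(s^{q/N})$ by \eqref{eq:bath}. Put $\alpha=(q-p)/N$. Strict concavity of $y\mapsto y^{p/q}$ gives
\[
 |F_s|^p-s^{p/N}\leq\frac pq\,s^{-\alpha}\big(|F_s|^q-s^{q/N}\big),
\]
with equality only where $|F_s|=s^{1/N}$. Integrate against $\mu_s$, then in $s$, and use \eqref{eq:deriv}:
\[
 J_p(f)-\frac N{N+p}M^{1+p/N}\leq\frac pq\int_0^Ms^{-\alpha}D'(s)\rd s
 =\frac pq\Big(M^{-\alpha}D(M)+\alpha\int_0^Ms^{-\alpha-1}D(s)\rd s\Big)\leq0 .
\]
If equality holds, then for a.e.\ $s$ we have $|F_s|=s^{1/N}$ $\mu_s$-a.e. Hence $J_2(f)=\frac N{N+2}M^{1+2/N}$. Since $\varrho(f)\leq M^{1/N}$, this is a case of equality in Theorem~\ref{thm:main}.
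\end{proof}

Let $p_N$ be the supremum of the admissible exponents. It remains to prove (i)--(iii).

\subsection{Lower bounds}

Put $Z=P_s/s^{2/N}$ and $T=|F_s|^2/s^{2/N}$. By Lemma~\ref{lem:point}, \eqref{eq:bath}, \eqref{eq:second} and $\varrho_s\leq s^{1/N}$,
\[
 0\leq T\leq Z\leq\frac N2,\qquad\int(Z^2-Z)\rd\mu_s\leq0 .
\]
In view of \eqref{eq:deriv}, the exponent $2q$ is therefore admissible provided that, at every point,
\begin{equation}\label{eq:poly}
 T^q\leq1+q(Z^2-Z)=1+q(Z-1)+q(Z-1)^2 .
\end{equation}
For $q\geq2$, Taylor's formula gives
\[
 T^q\leq Z^q\leq1+q(Z-1)+\frac{q(q-1)}2\Big(\frac N2\Big)^{q-2}(Z-1)^2.
\]
So \eqref{eq:poly} holds if $(q-1)(N/2)^{q-2}\leq2$. This is true for some $q>2$, and hence $p_N>4$.

Now let $N=q=3$. The right side of \eqref{eq:poly} equals $Z^3+(1-Z)^3$. It is at least $Z^3$ if $Z\leq1$, and at least $1$ if $Z\geq1$. Thus \eqref{eq:poly} holds when $T\leq1$. Suppose $T=\lambda^2$ with $\lambda>1$ at a point $x$, and scale so that $s=1$.

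Let $\sigma$ be the uniform probability measure on the unit sphere, and put
\[
 \ell(\theta)=\int_0^\infty f_s(x-r\theta)\rd r,\qquad\tau(\theta)=\langle\theta,F_s(x)/\lambda\rangle_+ .
\]
Then $\int\tau^j\rd\sigma=\frac1{2(j+1)}$ for $j\geq1$. Polar coordinates and the bathtub principle on each ray give
\[
 \lambda\leq3\int\tau\ell\rd\sigma,\qquad Z\geq\frac32\int\ell^2\rd\sigma,\qquad1\geq\int\ell^3\rd\sigma .
\]
For $\eta=\ell-2\lambda\tau$, the first two bounds imply $\frac32\int\eta^2\rd\sigma\leq Z-T$. The third, together with convexity of the cube and the Cauchy--Schwarz inequality, implies
\[
 1\geq\lambda^3+12\lambda^2\int\tau^2\eta\rd\sigma\geq\lambda^3-\lambda^2\sqrt{\tfrac{48}5(Z-T)} .
\]
Since $1<\lambda^2\leq\frac32$, we have $\lambda^3\leq\lambda+1$, which is equivalent to $(\lambda^3-1)/\lambda^2\geq\lambda^2-1$. Hence $Z-T\geq(T-1)^2/10$. Finally, using $1<T\leq\frac32$,
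\begin{align*}
 1+3(Z^2-Z)&\geq1+3(T^2-T)+3(2T-1)(Z-T)\\
 &\geq T^3+(T-1)^2\Big(\frac3{10}(2T-1)-(T-1)\Big)\geq T^3 .
\end{align*}
This proves $p_3\geq6$.

\subsection{Nearly spherical sets}

Let $Y$ be a real spherical harmonic of degree $k\geq2$ with $\int Y^2\rd\sigma=1$, where $\sigma$ is the uniform probability measure on the unit sphere of $\R^N$. Put
\[
 d=2k+N-2,\qquad R_\eps(\theta)=(1+N\eps Y(\theta))^{1/N},\qquad\Omega_\eps=\{r\theta:0\leq r<R_\eps(\theta)\}.
\]
Then $|\Omega_\eps|=|B_1|$.

\begin{lemma}\label{lem:secvar}
For $p\geq4$, as $\eps\to0$,
\[
 J_p(\chi_{\Omega_\eps})=\frac N{N+p}+\frac{Np}2\left(\frac{(N-2)^2(k-1)^2}{d^2}-\frac{N^2k(k-1)}{d(d+p-2)}\right)\eps^2+O(\eps^3).
\]
\end{lemma}

\begin{proof}
In $\Omega_\eps$ the field is $F=x+\nabla h$ with $h$ harmonic. We claim that, uniformly in $\Omega_\eps$,
\begin{equation}\label{eq:h}
 \nabla h=-\frac{N\eps}d\nabla(r^kY)+O(\eps^2).
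\end{equation}
To see this, set
\[
 u^-=\frac{r^2}2-\frac N{2(N-2)}-\frac{N\eps}dr^kY,\qquad u^+=-\frac{r^{2-N}}{N-2}-\frac{N\eps}dr^{2-N-k}Y .
\]
Near $r=1$,
\[
 u^+-u^-=-\tfrac N2(r-1)^2+N\eps Y(r-1)+O\big(|r-1|^3+|\eps|(r-1)^2\big).
\]
Let $A_0(\theta)$ and $A_1(\theta)$ be the value and the radial derivative of $u^+-u^-$ at $r=R_\eps(\theta)$. They are smooth in $(\theta,\eps)$ and vanish to second order at $\eps=0$. Let $\zeta\in C_c^\infty(0,2)$ equal $1$ near $1$. Define a function by $u^-$ in $\Omega_\eps$ and by $u^+-\zeta(r)(A_0+(r-R_\eps)A_1)$ outside. It is $C^1$, it vanishes at infinity, and its Laplacian is $N\chi_{\Omega_\eps}+O(\eps^2)\chi_{B_2}$. By \eqref{eq:bath}, its gradient is $F+O(\eps^2)$. This proves \eqref{eq:h}.

We now integrate the expansion
\[
 |F|^p=r^p+pr^{p-1}h_r+\tfrac p2r^{p-2}\big(|\nabla h|^2+(p-2)h_r^2\big)+O(\eps^3)
\]
over $\Omega_\eps$, omitting errors of order $\eps^3$. Put $\nu=Nk/d$. The first term gives $\frac N{N+p}+\frac{Np}2\eps^2$. The second has integral zero over the largest ball about the origin contained in $\Omega_\eps$, because $h$ is harmonic. The remaining layer has thickness $O(\eps)$, and by \eqref{eq:h} it contributes $-Np\nu\eps^2$. Since $\int|\nabla(r^kY)|^2\rd\sigma=kd\,r^{2k-2}$, the third term gives
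\[
 \frac{Np}2\,\nu^2\,\frac{d/k+p-2}{d+p-2}\,\eps^2=\frac{Np}2\Big(\nu^2-\frac{N^2k(k-1)}{d(d+p-2)}\Big)\eps^2 .
\]
Add the three contributions and use $\nu-1=(N-2)(k-1)/d$.
\end{proof}

The coefficient of $\eps^2$ is positive exactly when $p$ exceeds
\[
 \pi_{N,k}=2+(2k+N-2)\left(\frac{N^2k}{(N-2)^2(k-1)}-1\right).
\]
As $p_N>4$, it follows that $p_N\leq\pi_{N,k}$ for every $k\geq2$. The choice $k=N-1$ gives the upper bound in (i). If $N\to\infty$ and $k/N\to\kappa>0$, then $\pi_{N,k}\to8+8\kappa+1/\kappa$. Taking $\kappa=1/\sqrt8$ proves (ii).

For $N=3$ we have $\pi_{3,k}-87=(k-2)(16k-43)/(k-1)\geq0$. So the second variation first changes sign at $p=87$, in the mode $k=2$.

\subsection{Spheroids in three dimensions}

To finish the proof we show that $87$ is not admissible for $N=3$. For small real $z$, let $Q_z$ be the spheroid with semiaxes $a_1=(1-z)^{-1/3}$ and $a_2=a_3=(1-z)^{1/6}$. It has volume $|B_1|$. Its interior field is $\nabla u=(D_1x_1,D_2x_2,D_2x_3)$, where
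\[
 D_1=(1-z)\int_0^1\frac{\tau^2\rd\tau}{1-z\tau^2},\qquad D_1+2D_2=1;
\]
see \cite{Ke} or \cite[Example~3.5]{WZ}. Up to errors $O(z^4)$,
\[
 \log3D_1=-\frac25z-\frac{44}{175}z^2-\frac{162}{875}z^3,\qquad
 \log3D_2=\frac15z+\frac{23}{350}z^2+\frac{29}{875}z^3 .
\]
Put $b_i=3D_ia_i$, $G=\frac13\log(b_1b_2^2)$ and $L=2\log(b_1/b_2)$. Then
\[
 G=-\frac{z^2}{25}-\frac{104}{2625}z^3+O(z^4),\qquad L=-\frac z5-\frac{47}{350}z^2+O(z^3).
\]
The substitution $x_i=a_iy_i$ gives
\[
 \frac{J_p(\chi_{Q_z})}{J_p(\chi_{B_1})}=b_2^p\int_0^1\big(1+(\exp L-1)\tau^2\big)^{p/2}\rd\tau .
\]
For $\tau$ uniform on $(0,1)$, the first three cumulants of $\log(1+(\exp L-1)\tau^2)$ are, up to $O(L^4)$,
\[
 \frac L3+\frac{L^2}{15}+\frac{L^3}{315},\qquad\frac{4L^2}{45}+\frac{4L^3}{315},\qquad\frac{16L^3}{945}.
\]
Therefore
\[
 \frac1p\log\frac{J_p(\chi_{Q_z})}{J_p(\chi_{B_1})}
 =G+\frac{p+3}{90}L^2+\Big(\frac{p+1}{630}+\frac{p^2}{2835}\Big)L^3+O(L^4).
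\]
At $p=87$ the right side is
\[
 G+L^2+\frac{59}{21}L^3+O(z^4)=\frac{-104+141-59}{2625}z^3+O(z^4)=-\frac{22}{2625}z^3+O(z^4).
\]
This is positive for small $z<0$, so slightly oblate spheroids beat the ball. Since the admissible set is closed, $p_3<87$. Theorem~\ref{thm:critical} is proved.

\section{Harmonic corrections and Bergman analytic content}\label{sec:corr}

We use the following consequence of optimal transport. Let $U\subset\R^N$ be nonempty, bounded and open, and let $\tau>0$. By the theorems of Brenier and McCann \cite{Br,Mc}, there is a convex $\tau$-Lipschitz function $\varphi$ on $\R^N$ whose gradient transports the uniform distribution on $U$ to that on $B_\tau$. Its pointwise Hessian has determinant $(\tau/r_U)^N$ a.e.\ in $U$. By convexity and the arithmetic--geometric mean inequality,
\begin{equation}\label{eq:Brenier}
 \Delta\varphi\geq N\tau/r_U\quad\text{in }\mathcal D'(U).
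\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Assume first that $\Omega$ is bounded and $|\partial\Omega|=0$. For $0<\delta<1$, let $\mathcal S_\delta$ be the class of $1$-Lipschitz functions $v$ on $\R^N$ with $\Delta v\geq\delta v$ in $\mathcal D'(\Omega)$. This class contains $\dist(\cdot,\Omega)$, and it is closed under finite maxima and locally uniform limits. Testing with a fixed $0\leq\zeta\in C_c^\infty(\Omega)$ of integral one gives
\[
 \delta\max_{\overline\Omega}v\leq\|\nabla\zeta\|_{L^1}+\diam\Omega\qquad(v\in\mathcal S_\delta).
\]
Hence $\mathcal S_\delta$ has a largest element, which we now call $v$. Put $\kappa=\delta\max_{\overline\Omega}v$; it is bounded independently of $\delta$. By maximality, $v\geq\dist(\cdot,\Omega)$ and
\begin{equation}\label{eq:cone}
 v(x)=\min_{y\in\overline\Omega}\big(v(y)+|x-y|\big).
\end{equation}

\emph{Step 1. If $\phi\in C^2(\R^N)$ and $\sup|\nabla\phi|<1$, then $v-\phi$ has a global minimum point $x_0\in\overline\Omega$ with $\Delta\phi(x_0)\leq\kappa$.}

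Since $v-\phi\to\infty$ at infinity, we may normalize $\min(v-\phi)=0$. Suppose the claim fails. By compactness there is $\eps>0$ such that
\[
 \Delta\phi>\kappa+\delta\eps\geq\delta(\phi+\eps)\quad\text{on }\overline\Omega\cap\{v\leq\phi+\eps\}.
\]
Near each point of $\Omega$, then, either $\phi+\eps<v$ or both functions are subsolutions of $\Delta-\delta$. So $\max(v,\phi+\eps)\in\mathcal S_\delta$, contradicting the maximality of $v$.

\emph{Step 2. We have $\Delta v\leq\kappa$ in $\mathcal D'(\R^N)$.}

Let $\psi=(1-\eps\Delta)^{-1}v$. This is the convolution of $v$ with an exponentially decaying probability density. Thus $\psi$ is nonnegative, $1$-Lipschitz and $C^2$, and $\eps\Delta\psi=\psi-v$. Apply Step~1 to $\theta\psi$ with $0<\theta<1$. For every $x$ we obtain
\[
 \theta\psi(x)-v(x)\leq\theta\psi(x_0)-v(x_0)\leq\eps\Delta\psi(x_0)\leq\eps\kappa/\theta .
\]
Letting $\theta\to1$ gives $\Delta\psi\leq\kappa$. Now let $\eps\to0$. In particular,
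\begin{equation}\label{eq:pinch}
 \kappa-\delta\diam\Omega\leq\Delta v\leq\kappa\quad\text{in }\Omega,
\end{equation}
so $v\in C^1(\Omega)$.

\emph{Step 3. We have $\kappa>0$, and $|\{x\in\Omega:|\nabla v|\leq\tau\}|\geq|B_{N\tau/\kappa}|$ for $0<\tau<1$.}

The set $E=\partial\Omega\cup\{x\in\Omega:|\nabla v|\leq\tau\}$ is compact. Let $U\supset E$ be bounded and open. Mollifying the function in \eqref{eq:Brenier} gives a smooth $\phi$ with $|\nabla\phi|\leq\tau$ everywhere and $\Delta\phi\geq N\tau/r_U$ on $E$. The point $x_0$ of Step~1 lies in $E$, because either $x_0\in\partial\Omega$ or $\nabla v(x_0)=\nabla\phi(x_0)$. Hence $N\tau/r_U\leq\kappa$. Let $|U|$ decrease to $|E|$, and recall that $|\partial\Omega|=0$.

\emph{Step 4. Passage to the limit.}

Put $R_\delta=N/\kappa$ and $w_\delta=R_\delta(v-v(0))$. Step~3 shows that $R_\delta\leq r_\Omega$ and that $w_\delta$ satisfies \eqref{eq:corr} for $t<R_\delta$. For $t\geq R_\delta$ the left side of \eqref{eq:corr} is zero. By \eqref{eq:pinch} and interior estimates, there is a sequence $\delta\to0$ along which $R_\delta\to R\in(0,r_\Omega]$ and $w_\delta\to w$ locally uniformly in $\R^N$ and in $C^1_{\rm loc}(\Omega)$. The limit is $R$-Lipschitz and satisfies $\Delta w=N$ in $\Omega$. Fatou's lemma gives \eqref{eq:corr}.

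For a general open set of finite measure, exhaust $\Omega$ by an increasing sequence of finite unions of balls. The corresponding functions are $r_\Omega$-Lipschitz. After subtracting constants, a subsequence converges in $C^1_{\rm loc}(\Omega)$, and Fatou's lemma applies once more.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GGS}]
The field $x-\nabla w$ is bounded and free of divergence and curl. By \eqref{eq:corr},
\[
 \lambda_{A_p}(\Omega)^p\leq\int_\Omega|\nabla w|^p\rd x\leq\int_{\Omega^*}|x|^p\rd x=\frac N{N+p}|B_1|r_\Omega^{N+p}.
\]
On a ball $B_r$, every competing field $G$ has zero flux through the concentric spheres. Thus $\int_{B_r}|x|^{p-2}\langle x,G\rangle\rd x=0$, and convexity gives $\|x-G\|_{L^p}\geq\|x\|_{L^p}$. So balls give equality.

Conversely, suppose equality holds for a smoothly bounded domain. Take the function $w$ and the number $R$ from Step~4. Then $|\nabla w|$ on $\Omega$ has the same distribution as $|x|$ on $\Omega^*$, which forces $R=r_\Omega$. Step~2 and \eqref{eq:cone} pass to the limit, so
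\[
 \Delta w\leq N\ \text{ in }\R^N,\qquad w(x)=\min_{y\in\overline\Omega}\big(w(y)+R|x-y|\big).
\]
Let $w^\eps$ be a mollification of $w$ at scale $\eps$, and let $|\xi|<t<R$. Then $w^\eps(x)-\langle\xi,x\rangle$ attains its minimum in the set $\Omega^\eps$ of points within distance $2R\eps/(R-t)$ of $\Omega$. At such a minimum, $\nabla w^\eps=\xi$ and $D^2w^\eps\geq0$.

For a symmetric matrix $A$, put $\Theta(A)=\det A$ if $A\geq0$, and $\Theta(A)=0$ otherwise. This function is continuous, and $\Theta(D^2w^\eps)\leq1$ because $\Delta w^\eps\leq N$. The area formula gives $|B_t|\leq\int_{\Omega^\eps}\Theta(D^2w^\eps)\rd x$. Letting $\eps\to0$ and then $t\to R$, we find
\[
 |\Omega|=|B_R|\leq\int_\Omega\Theta(D^2w)\rd x\leq|\Omega| .
\]
Hence $D^2w$ is the identity in $\Omega$. Since $\Omega$ is connected, $\nabla w=x-c$ for some $c\in\R^N$. The bound $|\nabla w|\leq r_\Omega$ places $\Omega$ inside a ball of the same volume, and a smoothly bounded domain with this property is that ball.
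\end{proof}

\section{Densities and an application}\label{sec:dens}

Section~\ref{sec:proof} was written for densities. So \eqref{eq:dist}, \eqref{eq:main2}, \eqref{eq:two} and \eqref{eq:ext} hold for every nonzero integrable $f$ with $0\leq f\leq1$, and the case $p=2$ of \eqref{eq:main2} recovers the inequality of \cite[Theorem~1.10]{WZ} for $N\geq3$.

The lower bound in \eqref{eq:two} does not depend on the size of $f$. Let $N\geq3$, and define $R(f)$ by $H(f)=\frac{2N}{N+2}M^2R(f)^{2-N}$. This is the radius of the uniformly charged ball with the same mass and energy as $f$. The lower bound becomes
\begin{equation}\label{eq:diss}
 J_2(f)\geq\frac N{N+2}M^3R(f)^{2-2N}.
\end{equation}
Both sides are homogeneous of degree three in $f$, so \eqref{eq:diss} holds for all nonzero $0\leq f\in L^1\cap L^\infty$.

This gives a sharp decay rate for the spreading equation $\partial_tf+\operatorname{div}(fF_f/N)=0$. For the bounded, compactly supported solutions considered in \cite[Corollary~6.5]{WZ}, it is shown there that $H$ is locally absolutely continuous in time, with $\frac{\mathrm d}{\mathrm dt}H=-\frac{2(N-2)}NJ_2$. By \eqref{eq:diss}, $\frac{\mathrm d}{\mathrm dt}R(f)^N\geq M$. Writing $f^0$ for the initial density, we conclude that
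\[
 H(f(t))\leq H(f^0)\Big(1+\frac{Mt}{R(f^0)^N}\Big)^{-\frac{N-2}N}\qquad(t\geq0),
\]
with equality for uniform balls. This upper bound complements the lower bound for spreading solutions in that corollary.

\end{document}
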